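# The model twist of a pencil is the fibred twist

Claude

*Autonomous unpublished manuscript*

**Abstract.** Torricelli used Lefschetz pencils to construct compactly supported symplectomorphisms of $T^*\mathbb{RP}^2$ and $T^*\mathbb{CP}^2$, and conjectured that they are the projective twists. We identify the result of her construction for every pencil in every dimension: it is the inverse of the fibred twist along the divisor at infinity. This proves the conjecture, with the sign made precise, and extends it to all real, complex and quaternionic projective spaces and to the Cayley plane. In all these cases we show that the twist generates a direct factor of the symplectic mapping class group. We also determine its order for Lefschetz pencils of hyperplane sections with a singular fibre, on surfaces and on varieties of odd dimension.

## 1. Introduction

Let $X$ be a smooth complex projective variety of dimension $n\ge2$, and let $L$ be an ample line bundle. A *pencil* is a pair $s_0,s_\infty\in H^0(L)$ such that
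$$\Sigma=\{s_\infty=0\},\qquad B=\{s_0=s_\infty=0\}$$
are cut out transversally. Put $W=X\setminus\Sigma$ and $p=s_0/s_\infty$.

The map $p:W\to\mathbb C$ gives an exact symplectic fibration $E\to\mathbb C$ with finitely many singular fibres. By the *generalised lantern relation*, its global monodromy $\phi$ is isotopic to the fibred twist along the boundary of the fibre. Following Seidel [S2], Torricelli [T1, §7.1] constructs $\varphi\in\mathrm{Symp}_c(E)$ in three steps. She lifts a Dehn twist of the base by parallel transport, composes with the fibrewise extension of $\phi^{-1}$, and cuts off near the horizontal boundary. We call $\varphi$ the *model twist*. Section 3 gives the definition in full.

### Previous results

Torricelli [T1, T2] proved the following.

* For conics in $\mathbb P^2$, one has $E\cong T^*\mathbb{RP}^2$ and $\varphi\simeq\tau_{\mathbb{RP}^2}^k$ for some undetermined $k\neq0$.
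* For $(1,1)$-divisors in $\mathbb P^2\times\mathbb P^2$, one has $E\cong T^*\mathbb{CP}^2$ and $\varphi$ has infinite order.

She conjectured that $\varphi$ is the projective twist for $\mathbb{CP}^2$ and $\mathbb{RP}^3$, and proposed the same for $\mathbb{HP}^2$ [T1, §§8.2, 9.1, 9.2]. To my knowledge these questions have remained open.

Her first result rests on Evans's theorem that the twist generates $\pi_0\mathrm{Symp}_c(T^*\mathbb{RP}^2)$ [Ev]. That theorem has been extended to the rational homology balls $B_{p,q}$ [ABH], but the methods are four-dimensional. In higher dimensions, Seidel [S1] showed that projective twists have infinite order. Criteria for fibred twists to have infinite order appear in [CDK], and Cant–Hedicke–Kilgore [CHK] showed that nonzero symplectic cohomology suffices.

### New results

Let $\widehat W$ be the Liouville completion of $W$. Let $\tau_\Sigma\in\pi_0\mathrm{Symp}_c(\widehat W)$ be the right-handed fibred twist along the normal circle bundle of $\Sigma$ (Section 2).

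**Theorem A.** *For every pencil, and all choices made in Section 3, there is an exact symplectomorphism $\Psi:E\to\widehat W$ such that*
$$[\Psi\varphi\Psi^{-1}]=\tau_\Sigma^{-1}\quad\text{in }\pi_0\mathrm{Symp}_c(\widehat W).$$

The map $\Psi$ comes from Moser's argument along a deformation of Liouville structures. No assumption is made on the singularities of $p$. In particular $[\varphi]$ is central, and up to symplectomorphism it depends only on $(X,\Sigma)$.

Now let $d\geq2$ and consider the following examples.

| $Q$ | $(X,L)$ | $s_\infty$ | $G$ |
|---|---|---|---|
| $\mathbb{RP}^d$ | $(\mathbb P^d,\mathcal O(2))$ | $\sum z_i^2$ | $SO(d+1)$ |
| $\mathbb{CP}^d$ | $(\mathbb P^d\times\mathbb P^d,\mathcal O(1,1))$ | $\sum x_iy_i$ | $SU(d+1)$ |
| $\mathbb{HP}^d$ | $(\mathrm{Gr}(2,2d+2),\mathcal O(1))$ | the complex symplectic form | $Sp(d+1)$ |
| $\mathbb{OP}^2$ | $(E_6/P_1\subset\mathbb P^{26},\mathcal O(1))$ | the trace | $F_4$ |
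| $S^d$ | $(\{z_0^2=z_1^2+\dots+z_{d+1}^2\},\mathcal O(1))$ | $z_0$ | $SO(d+1)$ |

Let $\tau_Q$ be Seidel's twist defined by the periodic geodesic flow. It is the projective twist in the first four rows and the squared Dehn twist in the last.

**Theorem B.** *For every pencil containing one of these sections $s_\infty$, there is an exact symplectomorphism $E\cong T^*Q$ under which $[\varphi]=\tau_Q^{-1}$.*

**Theorem C.** *For $Q=\mathbb{RP}^d,\mathbb{CP}^d,\mathbb{HP}^d$ $(d\ge2)$ or $\mathbb{OP}^2$, there is a homomorphism $\pi_0\mathrm{Symp}_c(T^*Q)\to\mathbb Z$ sending $[\varphi]$ to $1$. If $\mathcal K$ is its kernel, then*
$$\pi_0\mathrm{Symp}_c(T^*Q)=\langle[\varphi]\rangle\times\mathcal K .$$
*In particular, the projective twist is not a proper power, and no nonzero power of it is a product of commutators.*

**Theorem D.** *Let $L$ be very ample, and let the pencil be Lefschetz with at least one singular fibre.*

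1. *If $n$ is odd, then $\varphi$ has infinite order, even up to compactly supported smooth isotopy.*
2. *If $n=2$ and $(X,L)$ is a scroll over a curve, other than the quadric surface, then $[\varphi]=1$. For every other surface, $[\varphi]$ has infinite order.*

**Sign and scope.** The base twist in [T1] rotates the *outside* of an annulus anticlockwise, so it is left-handed. This accounts for the inverse in Theorems A and B. Lifting the right-handed twist gives $\tau_Q$ itself.

The construction takes as input an isotopy from the monodromy to a map preserving the vanishing cycles. As in [T1], we use the isotopy of the generalised lantern relation, obtained by pushing a large circle to $\infty\in\mathbb P^1$. We make no claim about other isotopies, and we do not determine $\mathcal K$.

The proof of Theorem A uses no Floer theory. In a suitable normal form, the three steps of the construction are generated by commuting Hamiltonians, whose sum generates a circle action outside a compact set. We then deform the Liouville structure, keeping a circle action at the boundary, until that action becomes rotation around $\Sigma$.

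## 2. Fibred twists

Angles take values in $\mathbb R/\mathbb Z$. We set $\iota_{X_H}\omega=-dH$ and write $\mathrm{Fl}(H)$ for the time-one map. If $\omega=d\lambda$ has Liouville field $Z$, Cartan's formula gives
$$\mathcal L_\xi\lambda=0,\ \ \mu=\lambda(\xi)\quad\Longleftrightarrow\quad \xi=X_\mu,\ \ Z\mu=\mu. \tag{2.1}$$

A *periodic domain* is a Liouville domain $V$ whose boundary Reeb flow is a free circle action, after a constant rescaling of time. By (2.1), a compact sublevel set $\{\mu\le C\}$ with $C>0$ is a periodic domain if, near its boundary, $X_\mu$ generates a free circle action and $\lambda(X_\mu)=\mu$.

On the end of the completion $\widehat V$, the circle action is generated by a constant multiple $\mu$ of the radial coordinate. The *fibred twist* is
$$\tau_V=[\mathrm{Fl}(H)^{-1}]\in\pi_0\mathrm{Symp}_c(\widehat V),\qquad H=\mu\ \text{outside a compact set}.$$
Such functions $H$ form a convex set, so the class is well defined. Taking $H$ to be a function of $\mu$ gives the usual right-handed twist [CDK], whose rotation angle decreases outwards from $1$ to $0$. It can be supported outside any given compact set, so $\tau_V$ is central. For $V=D^*Q$ it is $\tau_Q$.

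Call two periodic domains *equivalent* if they are joined by a smooth family of periodic domains.

**Lemma 2.1.** *An equivalence induces an exact symplectomorphism of completions that identifies the fibred twists.*

*Proof.* Moser's argument gives a smooth family of exact symplectomorphisms $\Psi_s:\widehat V_0\to\widehat V_s$ [CE, Proposition 11.8]. Conjugating a smooth family of representatives of $\tau_{V_s}$ by $\Psi_s$ gives a compactly supported isotopy. ∎

We use two standard devices. Let $J$ be the complex structure of $X$, and let $S\subset X$ be a closed submanifold with a tubular neighbourhood. A closed form near $S$ whose pullback to $S$ vanishes has a *radial primitive*, given by the fibrewise scaling homotopy. This primitive vanishes at the points of $S$.

**Lemma 2.2.** *Let $\omega'$ be a closed form taming $J$. Let $\omega''$ be a closed form near $S$ that tames $J$ along $S$ and has the same pullback to $S$. Let $\kappa$ be the radial primitive of $\omega''-\omega'$. Then $\omega'+d(\chi\kappa)$ tames $J$ for a suitable cutoff $\chi$, equal to $1$ near $S$ and with arbitrarily small support. The same holds in compact families.*

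*Proof.* The form is $(1-\chi)\omega'+\chi\omega''+d\chi\wedge\kappa$. The convex combination tames $J$ uniformly near $S$. If $r$ is the distance to $S$, then $|\kappa|=O(r)$. A logarithmic cutoff makes $|r\chi'(r)|$, and hence the last term, arbitrarily small. ∎

Second, suppose that a circle action $R_t$ with generator $\xi$ has Hamiltonian $\mu$ for $d\lambda$. Then $\mathcal L_\xi\lambda=d(\lambda(\xi)-\mu)$, so the average of $\lambda$ is
$$\lambda+d\int_0^1\!\!\int_0^t(\lambda(\xi)-\mu)\circ R_{t'}\,dt'\,dt. \tag{2.2}$$

Fix a Kähler form $\omega$ and a unitary connection $\nabla$ on $L$ with curvature $-2\pi i\omega$. Define $\lambda_\nabla$ on $W$ by
$$\nabla(s_\infty/|s_\infty|)=-2\pi i\,\lambda_\nabla\otimes s_\infty/|s_\infty|.$$
Then $d\lambda_\nabla=\omega$. If $w$ is a local defining function of $\Sigma$, then $\lambda_\nabla+d\arg w$ extends smoothly across $\Sigma$.

A *rotation structure* on $(X,\Sigma)$ consists of:

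* a closed form $\omega'$, cohomologous to $\omega$ and taming $J$;
* a circle action $R$ near $\Sigma$ that fixes $\Sigma$ and rotates its normal planes once clockwise;
* a primitive $\lambda'$ of $\omega'|_W$, invariant near $\Sigma$, such that $\mu=\lambda'(\xi)$ tends to $1$ at $\Sigma$.

The function $\mu$ has a Morse–Bott maximum along $\Sigma$. Removing a small neighbourhood $\{\mu>1-\delta\}$ of $\Sigma$ leaves a periodic domain.

**Lemma 2.3.** *Rotation structures exist, and all the resulting periodic domains are equivalent.*

*Proof.* Start with any taming form $\omega'$ in the class $[\omega]$. Choose a complex structure on the oriented normal bundle of $\Sigma$, and a tubular neighbourhood whose fibres are $\omega'$-orthogonal to $\Sigma$. Let $R$ be clockwise rotation of the fibres. The average of $\omega'$ agrees with $\omega'$ at points of $\Sigma$, so Lemma 2.2 makes $\omega'$ invariant near $\Sigma$. The action is then Hamiltonian, since $\iota_\xi\omega'$ is closed and vanishes along $\Sigma$.

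Write $\omega'=\omega+d\eta$. Make $\lambda_\nabla+\eta$ invariant near $\Sigma$ by cutting off the function in (2.2). Its integral over an orbit tends to $1$ as the orbit shrinks. So we have a rotation structure.

The action in any rotation structure arises from such a tubular neighbourhood, by the exponential map of an invariant metric. Given two rotation structures, join their forms linearly, and join their normal complex structures and tubular neighbourhoods by paths. Run the construction with a parameter. At each end it returns the given form and action, possibly with a different invariant primitive. The two primitives have the same $\mu$, so we can interpolate linearly between them. ∎

We write $V_\Sigma$ for any of these domains, $\widehat W$ for its completion and $\tau_\Sigma$ for its twist. Taking $\omega'=\omega$ and a symplectic tubular neighbourhood recovers the usual definitions.

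## 3. The model twist

This section sets out the construction of [T1, §7.1] with its auxiliary choices. Normal forms near the base locus are a standard tool; compare [Go, Ob, S3].

### 3.1. A normal form near the base locus

Let $Y$ be the unit circle bundle of $L_B=L|_B$. Define $\alpha\in\Omega^1(Y)$ by $\nabla y=-2\pi i\,\alpha\otimes y$, where $y$ is the tautological section. Then $d\alpha$ is the pullback of $\omega_B=\omega|_B$. The Reeb flow is $\sigma_t(y)=e^{-2\pi it}y$, and we write $\partial_\sigma$ for its generator.

Let $p:\widetilde X\to\mathbb P^1$ be the blow-up along $B$, with exceptional divisor $D=B\times\mathbb P^1$. The derivatives $(ds_0,ds_\infty)$ identify the normal bundle of $D$ with
$$\mathcal N=\{(u,v,z)\in(L_B\oplus L_B)\times\mathbb P^1: u=zv\}.$$
Put
$$\rho=1-|u|^2-|v|^2,\qquad\theta=\arg z,\qquad y=v/|v|,\qquad y'=u/|u|.$$
Off the zero section, $(z,\rho,y)$ are coordinates for $z\ne\infty$, and $(z,\rho,y')$ are coordinates for $z\neq0$. We have $y=\sigma_\theta y'$. The pullbacks of the contact form by $y$ and $y'$ therefore satisfy $\alpha=\alpha'+d\theta$.

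Let $m:\mathbb P^1\to[0,1]$ be smooth and rotation invariant, with $m(0)=0$ and $m(\infty)=1$. Set
$$\lambda_m=\rho\alpha+(1-\rho)m\,d\theta,\qquad
\omega_m=d\lambda_m=\omega_B-d\big((1-\rho)(\alpha-m\,d\theta)\big).$$
The form $\alpha-m\,d\theta=\alpha'+(1-m)d\theta$ is a connection form on the circle bundle of $\mathcal N$. Hence $\omega_m$ is smooth on all of $\mathcal N$. For $m_0=|z|^2/(1+|z|^2)$ we get
$$\omega_{m_0}=\omega_B-d(|u|^2\alpha'+|v|^2\alpha), \tag{3.1}$$
which is pulled back from a smooth form on $L_B\oplus L_B$.

A *normalisation* is a triple $(\eta,\nu,m)$ with the following properties.

* **(N1)** $\eta$ is a one-form on $\widetilde X$ whose pullback to $D$ vanishes, and $\widetilde\omega=\omega+d\eta$ tames $J$ on $\ker dp$ at every point.
* **(N2)** $\nu:\{\rho>1-\varepsilon\}\subset\mathcal N\to\widetilde X$ is a tubular neighbourhood of $D$ over $\mathbb P^1$, with $0<\varepsilon<1$. It induces a positive multiple of the identity on each normal plane.
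* **(N3)** $\nu^*\widetilde\omega=\omega_m$.

We call the image of $\nu$ the *tube*.

**Lemma 3.1.** *There is a normalisation with $\widetilde\omega=\omega$ on every fibre of $p$ and outside a small neighbourhood of $D$. After shrinking $\varepsilon$, any two normalisations are joined by a smooth family.*

*Proof.* Take any $m$ and any $\eta$ satisfying (N1), for example $\eta=0$. Choose $\nu$ as in (N2) so that, at points of $D$, the forms $\nu^*\widetilde\omega$ and $\omega_m$ agree on the tangent spaces to the fibres of $p$. This amounts to prescribing the derivative of $\nu$ along $D$.

Apply Moser's argument in each fibre, using radial primitives. These vanish to second order, so the derivative of $\nu$ along $D$ is unchanged. Now the two forms agree on all fibres near $D$. The radial primitive $\kappa$ of $\nu^*\widetilde\omega-\omega_m$ therefore restricts to zero on every fibre. Replacing $\eta$ by $\eta-\chi\kappa$, for a cutoff $\chi$, achieves (N3) and preserves (N1).

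This procedure is smooth in parameters and leaves a normalisation unchanged. Given two normalisations, interpolate $\eta$ and $m$ linearly, join the maps $\nu$ by tubular neighbourhoods over $\mathbb P^1$ with the prescribed derivatives, and apply the procedure. ∎

Given a normalisation, and after shrinking the tube, choose a primitive on $W$ of the form
$$\lambda=\lambda_\nabla+\eta+d\gamma,\quad\gamma\in C^\infty(X\setminus B),\qquad\lambda=\lambda_m\ \text{on the tube}. \tag{3.2}$$
To see that this is possible, consider the closed form $\lambda_\nabla+\eta-\lambda_m$ on the tube minus $D$. It is smooth across $z=\infty$, because $\lambda_\nabla-d\theta$ and $\lambda_m-d\theta$ are. The tube minus $D$ retracts onto an $S^3$-bundle over $B$, so its first homology is generated by loops in $\{z=0,\rho=\text{const}\}\cong Y$. As $\rho\to1$, the integrals of $\lambda_\nabla$ and $\lambda_m$ over such a loop both tend to that of $\alpha$, by (N2). The integral of $\eta$ tends to zero, by (N1). So the closed form is exact, as required.

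The functions $\gamma$ in (3.2) form a convex set, and they can be chosen smoothly in families.

### 3.2. The fibration

Choose $0<r_0<r_1$ with all critical values of $p$ in $\{|z|<r_0\}$. Let $g$ be smooth and nonincreasing, with $g=1$ on $[0,r_0]$ and $g=0$ on $[r_1,\infty)$. Define
$$c:\mathbb C\to\mathbb P^1,\quad c(z)=z/g(|z|),\qquad
E^\circ=\{(z,x)\in\mathbb C\times(X\setminus B):p(x)=c(z)\}.$$
Over $|z|\le r_0$ this is the original fibration. Over $|z|\geq r_1$ it is a product with fibre $M=\Sigma\setminus B$. Pulling back by $c$ pushes the large circles to $\infty$, and so builds the lantern isotopy into the fibration.

The tube pulls back to $\mathbb C\times(1-\varepsilon,1)\times Y$, with $y=\sigma_\theta y'$ where $c(z)=\infty$. Enlarge it to
$$T=\mathbb C\times(1-\varepsilon,\infty)\times Y,$$
and put $E=E^\circ\cup T$. This completes the fibres.

The pullback of $\lambda$ extends smoothly over $E$. On $T$ we use the formula for $\lambda_m$, with $m\circ c$ in place of $m$. Near $c^{-1}(\infty)$ we write it as $(\lambda-d\arg p)+d\theta$. The form $\lambda_M=(\lambda-d\arg p)|_M$ equals $\rho\alpha'$ on the end of $M$, and extends by that formula to $\widehat M$.

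Choose a smooth function $f(\rho)$ with $f=1$ near $\rho=1-\varepsilon$ and $f=\rho$ for $\rho\geq\rho_1$. Extend it by $1$ outside $T$. For $K>0$ put $a=K|z|^2$ and
$$\Lambda=\lambda+\big(a+(f-1)\,m\circ c\big)\,d\theta. \tag{3.3}$$
Then
$$\Lambda=\rho\alpha+\big(a+(f-\rho)\,m\circ c\big)\,d\theta\quad\text{on }T, \tag{3.4}$$
$$\Lambda=\lambda_M+(a+f)\,d\theta\quad\text{on }\{|z|\ge r_1\}\times\widehat M. \tag{3.5}$$
In particular $\Lambda=\rho\alpha+a\,d\theta$ for $\rho\ge\rho_1$. This is the product structure required at the horizontal boundary.

The form $d\Lambda$ is symplectic on the smooth parts of the fibres. By (3.4), (3.5) and (N1), it is symplectic outside a compact set and near the critical points. At regular points its top power is affine and increasing in $K$. It is therefore symplectic for large $K$. Whenever it is symplectic we call $(E,\Lambda)$ a *model* of the pencil.

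**Lemma 3.2.** *Any two models of a pencil are joined by a smooth family of models.*

*Proof.* We may increase $K$ freely. Deform $f$ linearly until it equals $1$ for $\rho\le1$. Shrinking $\varepsilon$ then has no effect. Now apply Lemma 3.1 and the convexity of the choices of $\gamma$, $g$ and $f$, with $K$ large for the whole family. ∎

### 3.3. The three steps

By (2.1) and (3.4), $X_\rho=\partial_\sigma$ on $T$. This field is tangent to the fibres, so
$$\{a,\rho\}=0. \tag{3.6}$$
By (3.5), $X_{a+f}=\partial_\theta$ in the product chart over $|z|\ge r_1$. Thus $X_a=\partial_\theta-f'(\rho)\partial_\sigma$ is the horizontal lift of $\partial_\theta$. The anticlockwise monodromy around every circle of radius at least $r_1$ is therefore exactly
$$\phi=\mathrm{Fl}(f)^{-1}\in\mathrm{Symp}_c(\widehat M). \tag{3.7}$$
This is the fibred twist of the fibre, so (3.7) is the generalised lantern relation.

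**Step 1.** Choose $h(a)$ constant for $|z|\le r_1$ and equal to $a$ for large $a$. On $\mathbb C$, the map $b=\mathrm{Fl}(h)$ is a Dehn twist that rotates the outside anticlockwise. Its lift by parallel transport is $\Phi=\mathrm{Fl}(h(a))$ on $E$.

**Step 2.** The map $\widetilde\phi=\mathrm{Fl}(f)^{-1}$ of $E$ preserves every fibre and extends $\phi$. It is the only such symplectomorphism, because a symplectomorphism preserving every fibre commutes with parallel transport. The composite $\widetilde\phi^{-1}\Phi$ is the identity for large $|z|$, and equals $b\times\mathrm{id}$ for $\rho\ge\rho_1$.

**Step 3.** Choose a compactly supported Hamiltonian $\ell_t$ on $\mathbb C$ with time-one map $b^{-1}$. Choose $\beta(\rho)$ with $\beta=0$ for $\rho\le\rho_1$ and $\beta=1$ for large $\rho$. The *model twist* is
$$\varphi=\mathrm{Fl}\big(\beta(\rho)\ell_t\big)\circ\widetilde\phi^{-1}\circ\Phi\in\mathrm{Symp}_c(E).$$

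## 4. Proof of Theorem A

### 4.1. The model twist is a fibred twist

**Proposition 4.1.** *In any model, and for large $C$, the set $V_C=\{a+f\le C\}$ is a periodic domain with completion $E$, and $[\varphi]=\tau_{V_C}^{-1}$.*

*Proof.* The function $\mu=a+f$ is proper and bounded below. Its Hamiltonian field is $\partial_\theta$ in the chart (3.5). It is $\partial_\theta+\partial_\sigma$ in the chart (3.4) when $\rho\ge\rho_1$. These two regions cover the complement of a compact set. In each of them $X_\mu$ generates a free circle action and $\Lambda(X_\mu)=\mu$, so $Z\mu=\mu$. This proves the claims about $V_C$.

By Smale's theorem and Moser's argument, $\mathrm{Symp}_c(\mathbb R^2)$ is contractible. Any two choices of $\ell_t$ therefore generate paths that are homotopic relative to their endpoints, and so give isotopic maps $\varphi$. We may thus take $\ell_t=a-h(a)$. By (3.6) the three Hamiltonians then commute, so
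$$\varphi=\mathrm{Fl}(H),\qquad H=h(a)+f(\rho)+\beta(\rho)\big(a-h(a)\big).$$
If $a$ or $\rho$ is large, then $H=a+f=\mu$. Hence $[\varphi]=\tau_{V_C}^{-1}$. ∎

By Lemma 3.2, the domains $V_C$ of all models are equivalent. By Lemma 2.1, it remains to show that $V_C$ is equivalent to $V_\Sigma$ for one model.

### 4.2. A model with symmetry near $\Sigma$

**Lemma 4.2.** *There is a form $\omega^\sharp=\omega+d\eta$ on $X$ taming $J$, with $\eta$ vanishing at the points of $B$, such that the following hold.*

1. *In a tubular neighbourhood of $B$ modelled on $L_B\oplus L_B$, with normal derivative $(ds_0,ds_\infty)$, we have $p=u/v$ and $\omega^\sharp=\omega_{m_0}$.*
2. *Near $\Sigma$ there is a circle action $R$ that fixes $\Sigma$, preserves $\omega^\sharp$, and satisfies $p\circ R_t=e^{2\pi it}p$. Near $B$ it is $R_t(u,v)=(u,e^{-2\pi it}v)$.*

*Proof.* Choose a tubular retraction $q_B$ onto $B$ with fibres orthogonal to $B$. Choose an isomorphism $L\cong q_B^*L_B$ extending the identity. The map $x\mapsto(q_B(x),s_0(x),s_\infty(x))$ is a tubular chart in which $p=u/v$. Its derivative along $B$ is complex linear, so (3.1) tames $J$ along $B$. Lemma 2.2 gives a taming form $\omega'$ satisfying (1).

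Next choose a tubular retraction $q$ onto $\Sigma$ whose fibres are $\omega'$-orthogonal to $\Sigma$, with $q(u,v)=(u,0)$ near $B$. These requirements are compatible because (3.1) is invariant under rotation of $v$. Consider
$$x\longmapsto\big(q(x),\,s_0(q(x))/p(x)\big)\in L|_\Sigma.$$
Near $B$ its second component is $v$. Away from $B$, the function $1/p$ is a defining function of $\Sigma$. So this is a tubular chart along all of $\Sigma$. Let $R_t$ be multiplication by $e^{-2\pi it}$ in this chart. Then $p\circ R_t=e^{2\pi it}p$.

The average of $\omega'$ agrees with $\omega'$ at points of $\Sigma$ and on a neighbourhood of $B$. Apply Lemma 2.2 along $\Sigma$. The radial primitive vanishes near $B$, so (1) is preserved. ∎

Pulling back to $\widetilde X$ gives a normalisation with $m=m_0$. Choose $\lambda$ as in (3.2). Let $\mu_0$ be the Hamiltonian of $R$ with $\mu_0|_\Sigma=1$. On a small tube,
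$$\mu_0=1-|v|^2=\rho+(1-\rho)m_0=\lambda(\xi).$$
The averaging correction (2.2) therefore vanishes on the tube. It is smooth across $\Sigma\setminus B$, because $\lambda(\xi)=(\lambda-d\arg p)(\xi)+1$ there. So we may assume that $\lambda$ is invariant near $\Sigma$ and still satisfies (3.2). Then $(\omega^\sharp,R,\lambda)$ is a rotation structure, with $\lambda(\xi)=\mu_0$.

Shrink $\varepsilon$ and extend $\mu_0$ smoothly to $X$, so that all these properties hold on the neighbourhood
$$U=\{\mu_0>1-\varepsilon\}$$
of $\Sigma$. It contains the tube, since $\mu_0\ge\rho$ there. We take
$$V_\Sigma=\{\mu_0\le1-\varepsilon/2\}.$$

### 4.3. The deformation

Choose $f$ with $f\ge\rho$ everywhere and $f=1$ for $\rho\le1-\varepsilon/4$. For $s\in[0,1]$, replace $g$ in Section 3.2 by $1-s+sg$. This gives a smooth family of maps $c_s$ and manifolds $E_s$, with $E_0^\circ=W$. Let $\Lambda_{s,K}$ be the form (3.3) on $E_s$.

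*The form $d\Lambda_{s,K}$ is symplectic for every $K>0$.* On $T$ we have $\Lambda_{s,K}=\rho\alpha+\Gamma\,d\theta$, where
$$\Gamma=K|z|^2+(f-\rho)\,m_0\circ c_s.$$
The top power of its derivative is a volume form multiplied by $\partial\Gamma/\partial|z|^2$. This factor is at least $K$, since $f\geq\rho$ and $m_0\circ c_s$ is nondecreasing in $|z|$. Outside $T$,
$$(d\Lambda_{s,K})^n=(\omega^\sharp)^n+n(\omega^\sharp)^{n-1}\wedge da\wedge d\theta.$$
The first term is nonnegative because $c_s$ has nonnegative Jacobian. It is positive at the critical points, near which $c_s$ is the identity. The second term is positive at regular points and zero at critical points. This proves the claim. In particular $(E_1,\Lambda_{1,1})$ is a model.

*The circle action.* Let $U_s\subset E_s$ be the union of $T$ and $\{(z,x):x\in U\}$. The circle acts on $U_s$ by
$$(z,x)\mapsto(e^{2\pi it}z,R_tx),\qquad(z,\rho,y)\mapsto(e^{2\pi it}z,\rho,\sigma_ty).$$
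The two formulas agree on the overlap. The action is free: this is clear on $T$ and where $z\ne0$, and if $z=0$ then $x\notin\Sigma$. It preserves $\Lambda_{s,K}$. The value of $\Lambda_{s,K}$ on its generator is the restriction of the globally defined function
$$\mu_{s,K}=\begin{cases}\mu_0+K|z|^2&\text{outside }T,\\ \rho+K|z|^2+(f-\rho)\,m_0\circ c_s&\text{on }T.\end{cases}$$
On $T$ we have
$$\mu_{s,K}\ge\rho+K|z|^2. \tag{4.1}$$

*The domains.* Put $A=\max_{X\setminus U}|p|^2$ and
$$V_{s,K}=\{\mu_{s,K}\le1-\varepsilon/2+KA\}\subset E_s.$$
Outside $U_s$ we have $|z|^2\le|c_s(z)|^2\le A$, so $\mu_{s,K}\le1-\varepsilon+KA$. Hence the boundary of $V_{s,K}$, and every higher level of $\mu_{s,K}$, lies in $U_s$. For $K>0$, (4.1) shows that $\mu_{s,K}$ is proper and bounded below, locally uniformly in $(s,K)$. The $V_{s,K}$ with $K>0$ therefore form a smooth family of periodic domains.

For $s=0$ this family extends to $K=0$. Indeed, suppose $KA\le\varepsilon/4$. By (4.1), every point of $V_{0,K}\cap T$ has $\rho\le1-\varepsilon/4$, so $f=1$ on $V_{0,K}$. Thus $V_{0,K}$ lies in the fixed compact set $\{\mu_0\le1-\varepsilon/4\}\subset W$. On that set,
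$$\Lambda_{0,K}=\lambda+K|p|^2\,d\arg p,\qquad\mu_{0,K}=\mu_0+K|p|^2.$$
At $K=0$ we obtain exactly $(V_\Sigma,\lambda)$.

Moving $(s,K)$ along $(0,0)\to(0,1)\to(1,1)$ gives an equivalence from $V_\Sigma$ to $V_{1,1}$. Outside a compact set $\mu_{1,1}=a+f$, so raising the level gives an equivalence from $V_{1,1}$ to $V_C$. This proves Theorem A. ∎

## 5. Proof of Theorem B

By Theorem A and Lemma 2.1, it suffices to show that $V_\Sigma$ is equivalent to $D^*Q$. Such descriptions of $X\setminus\Sigma$ go back to Biran [Bi] and Audin [Au]. We give a uniform argument that also tracks the circle action.

In the first four rows of the table, $X$ is the variety of rank-one elements in the complexified Jordan algebra of Hermitian matrices, and $s_\infty$ is the trace. In all five rows, the compact semisimple group $G$ acts unitarily and preserves $X$ and $s_\infty$. The real locus is a $G$-orbit $Q\subset W$, which is Lagrangian for the Fubini–Study form. We use that form and its Chern connection, so $\lambda_\nabla$ is $G$-invariant.

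Let $P:X\to\mathfrak g^*$ be the equivariant moment map. Equivariant moment maps are unique because $G$ is semisimple. On $W$, the components of $P$ are therefore the values of $\lambda_\nabla$ on the generating vector fields. By (2.1), $ZP=P$.

The equivariant Weinstein theorem identifies a neighbourhood of $Q$ with a neighbourhood of the zero section in $T^*Q$. Under this identification $P$ is the canonical moment map. For an invariant inner product on $\mathfrak g$, the function $\mu=|P|$ is then the fibre norm of the symmetric metric. Scale so that prime closed geodesics have length $1$. Then $\mu$ generates a free circle action on a punctured neighbourhood of $Q$.

Since $G$ is transitive on $S^*Q$, its action on $X$ has cohomogeneity one. The invariant subsets $Q$ and $\Sigma$ have codimension at least two. Hence $X/G$ is an interval with endpoints $Q$ and $\Sigma$. The equation $Z\mu=\mu$ shows that $\mu$ has no critical point in $W$ at which it is positive. So $\mu$ increases strictly along the interval, and the backward Liouville flow carries every point of $W\setminus Q$ into the punctured neighbourhood of $Q$.

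By (2.1), $X_\mu$ preserves $\lambda_\nabla$ and hence commutes with $Z$. It therefore generates a free circle action on all of $W\setminus Q$. Moreover $\mu$ is smooth near $\Sigma$ and attains its maximum there. The action thus extends over $\Sigma$, fixes it, and rotates the normal planes once clockwise.

Together with $\omega$ and $\lambda_\nabla$, this is a rotation structure. So $V_\Sigma$ is equivalent to $\{\mu\le C\}$ for every $C\in(0,1)$. For small $C$ this set is a disc bundle in $T^*Q$. On it, $\lambda_\nabla$ and $\lambda_{\mathrm{can}}$ are primitives of the same form, and both take the value $\mu$ on $X_\mu$. Linear interpolation between them completes the equivalence. ∎

## 6. Proof of Theorem C

Write $Q=\mathbb{KP}^d$, and put $e=\dim_{\mathbb R}\mathbb K$ and $N=ed+e-2$. We use the wrapped Fukaya category of $T^*Q$ over $\mathbb F_2$, with its canonical $\mathbb Z$-grading. We need three known results.

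* **(F1)** A cotangent fibre $F$ generates this category [Ab, GPS]. For any two fibres, $HW^*(F,F')\cong H_{-*}(\Omega Q;\mathbb F_2)$, as rings when $F=F'$. The degree of a chord of the geodesic flow is minus the Morse index of the geodesic [AS].
* **(F2)** The geodesics between two generic points of $Q$ have indices $jN$ and $jN+e-1$, for $j\ge0$. They give a basis of $H_*(\Omega Q;\mathbb F_2)$ [BS].
* **(F3)** An object of a triangulated category is *silting* if it split-generates and has no self-extensions of positive degree. In a Krull–Schmidt triangulated category, any two indecomposable silting objects differ by a shift [AI, Theorem 2.26].

**The shift homomorphism.** We have $H^1_c(T^*Q;\mathbb R)=0$ and $H^1(T^*Q;\mathbb Z)=0$, and $T^*Q$ has one end. So every $\psi\in\mathrm{Symp}_c(T^*Q)$ is exact and has a unique grading that is trivial outside a compact set. Compactly supported symplectic isotopies are Hamiltonian. Hence $\psi$ induces an autoequivalence, whose action on isomorphism classes of objects depends only on $[\psi]$.

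By (F1) and (F2), the split-closed derived category has finite-dimensional morphism spaces in each degree, so it is Krull–Schmidt. The object $F$ is silting. It is indecomposable because $\mathrm{End}^0(F)=\mathbb F_2[\pi_1Q]$ is local, as $\pi_1Q$ is trivial or $\mathbb Z/2$. By (F3),
$$\psi F\cong F[s(\psi)]$$
for an integer $s(\psi)$. This integer is unique because $HW^*(F,F)$ is nonzero and bounded above. Thus $s:\pi_0\mathrm{Symp}_c(T^*Q)\to\mathbb Z$ is a homomorphism.

**Every value of $s$ is divisible by $N$.** Let $F'$ be a generic fibre. Compute $HW^*(\psi F,F')$ with a generic Hamiltonian equal to the kinetic energy outside a compact set. Outside a compact set, $\psi F$ equals $F$ as a graded Lagrangian. So all but finitely many generators are long geodesics, with their usual degrees. For large $i$, (F2) gives
$$HW^{-i}(\psi F,F')\neq0\quad\Longrightarrow\quad i\equiv0\ \text{or}\ e-1\pmod N.$$
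On the other hand, $HW^{-i}(\psi F,F')\cong H_{i+s(\psi)}(\Omega Q;\mathbb F_2)$. By (F2) again, translation by $s(\psi)$ preserves the subset $\{0,e-1\}$ of $\mathbb Z/N$.

If $e=1$, this says that $N$ divides $s(\psi)$. If $e>1$, a nontrivial translation would exchange the two elements, which forces $N\mid2(e-1)$. This is impossible because $d\ge2$ gives $0<2(e-1)<N$.

**The twist has $s(\tau_Q)=\pm N$.** This is Seidel's grading computation [S1, §4], which we recall. Write $\tau_Q^{-1}=\mathrm{Fl}(H)$, where $H$ is a function of the fibre norm that is constant near $Q$. The grading obtained by continuation along the flow fixes the graded zero section. At infinity it is the shift by the Maslov index of the loop of vertical Lagrangian planes transported along a prime closed geodesic. Up to sign, this index counts conjugate points with multiplicity, and that count is $(e-1)+(ed-1)=N$.

With the grading that is trivial at infinity, we therefore have $\tau_Q(Q)=Q[\pm N]$. The graded space $HF^*(\tau_QQ,\tau_QF)\cong HF^*(Q,F)$ is one-dimensional, so $s(\tau_Q)=\pm N$.

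By Theorem B, one of the homomorphisms $\pm s/N$ sends $[\varphi]$ to $1$. Since $[\varphi]$ is central, the direct product decomposition follows. ∎

## 7. Proof of Theorem D

By Theorem A we may work with $\tau_\Sigma$. Write $V=V_\Sigma$, and use rational homology. The next lemma is the classical variation argument; compare [CDK].

**Lemma 7.1.** *If $H_{n-1}(\Sigma)\to H_{n-1}(X)$ is not injective, then $\tau_\Sigma$ has infinite order in $\pi_0\mathrm{Diff}_c(\widehat W)$.*

*Proof.* Take $\delta\ne0$ in the kernel. Since $H_n(X,\Sigma)\cong H_n(V,\partial V)$, there is a relative cycle $\Delta$ in $V$ whose boundary projects to $\delta$. Represent the twist in a collar of $\partial V$. The absolute cycle $\tau_\Sigma^j\Delta-\Delta$ has class $\pm j\,t(\delta)$, where $t$ takes a cycle in $\Sigma$ to its preimage in the circle bundle $\partial V$.

If $\tau_\Sigma^j$ is smoothly trivial for some $j\neq0$, then $t(\delta)=0$. The Gysin sequence
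$$H_{n+1}(X)\xrightarrow{\ \cap\Sigma\ }H_{n-1}(\Sigma)\xrightarrow{\ t\ }H_n(V)$$
gives $\delta=x\cap\Sigma$ for some $x$. Pushing forward to $X$ gives $c_1(L)\cap x=0$. By hard Lefschetz $x=0$, a contradiction. ∎

If $n$ is odd, a vanishing cycle has self-intersection $\pm2$ in $\Sigma$ and is null-homologous in $X$. This proves part (1).

Now let $n=2$. Lemma 7.1 applies unless the genus of $\Sigma$ equals the irregularity of $X$. For very ample $L$, this equality holds only for $(\mathbb P^2,\mathcal O(1))$, $(\mathbb P^2,\mathcal O(2))$ and scrolls over curves [So]. The first case has no singular fibres. For the second case and for the quadric, Section 5 identifies $\tau_\Sigma$ with $\tau_{\mathbb{RP}^2}$ and $\tau_{S^2}$, which have infinite order [S1]. It remains to prove the following.

**Proposition 7.2.** *If $L$ is very ample and $(X,L)$ is a surface scroll other than the quadric, then $\tau_\Sigma=1$.*

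*Proof.* We realise $X$ as a member of a pencil with no singular members.

Write $X=\mathbb P(\mathcal V)$ and $L=\mathcal O(1)$, where $\mathcal V$ is an ample rank-two bundle on a curve $C$ and $\mathbb P$ parametrises rank-one quotients. The curve $\Sigma$ is smooth and connected, so it contains no ruling. Hence $s_\infty$ is a nowhere vanishing section of $\mathcal V$, and we have an extension
$$0\to\mathcal O\to\mathcal V\to\mathcal D\to0,\qquad\deg\mathcal D=L^2\ge3.$$
Its class $\epsilon_1\in H^1(C,\mathcal D^{-1})$ is nonzero because $\mathcal V$ is ample. That space has dimension $L^2+g(C)-1\ge2$. Choose $\epsilon_2$ independent of $\epsilon_1$, and form the extension
$$0\to\mathcal O^2\to\mathcal V^+\to\mathcal D\to0$$
with class $(\epsilon_1,\epsilon_2)$.

We claim that $\mathcal V^+$ is ample. By Hartshorne's criterion [Ha], it suffices to show that every nonzero quotient bundle has positive degree. These degrees are nonnegative, since $\mathcal V^+$ is an extension of nef bundles. Suppose there is a quotient $\mathcal Q$ of degree zero, and take one of minimal rank. Then $\mathcal Q$ is stable. The map $\mathcal O^2\to\mathcal Q$ is nonzero because $\deg\mathcal D>0$, so $\mathcal Q\cong\mathcal O$. But a map $\mathcal V^+\to\mathcal O$ that is nonzero on $\mathcal O^2$ gives a linear relation between $\epsilon_1$ and $\epsilon_2$. This proves the claim.

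The two sections of $\mathcal O^2$ define a pencil on the threefold $\mathbb P(\mathcal V^+)$. Every member is a $\mathbb P^1$-bundle over $C$, so there are no critical points. One member is $X$, and the base locus is $\mathbb P(\mathcal D)=\Sigma$.

Put $X$ at infinity and take a model of this pencil. Its fibre at infinity is $M=X\setminus\Sigma$. The data $(\widetilde\omega|_X,\sigma,\lambda_M)$ form a rotation structure on $(X,\Sigma)$, with moment map $\rho$. By (3.7), the monodromy around a large circle represents $\tau_\Sigma$. There are no critical values, so we can contract that circle in $\mathbb C$, keeping its base point fixed. Parallel transport then gives a symplectic isotopy from the monodromy to the identity, supported in the compact set where $\rho\le\rho_1$. ∎

This completes the proof of Theorem D.
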